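\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}[section]
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\T}{\mathsf{T}}
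\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fb}{\overline{\F}_q}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\an}{\mathrm{an}}

\title{A trace formula and $\ell$-independence for singular rigid spaces
over local fields of any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a quasi-compact separated rigid space over a local field.
We show that the alternating sums of the traces of a non-negative element of the Weil group on
$H^i_c(\X,\Q_\ell)$ and on $H^i(\X,\Q_\ell)$ are integers independent of $\ell$.
This removes from a theorem of Y.~Mieda the hypothesis that $\X$ is smooth or the field has characteristic $0$.
More generally, we show that every compatible system of constructible sheaves on $\X$ has compatible cohomology.
Both results come from a trace formula, which expresses the global trace through the traces on stalks at fixed points,
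with rational coefficients that do not depend on $\ell$.
On the way we prove that small tubular neighborhoods of a hypersurface have the cohomology of the hypersurface,
in every characteristic.
\end{abstract}

\section{Introduction}
Throughout, $K$ is a non-archimedean local field of arbitrary characteristic, with residue field $\F_q$ of
characteristic $p$. We fix an algebraic closure $\Kb$ and call its completion $C$.
The Weil group $W_K$ consists of the $K$-automorphisms $\sigma$ of $\Kb$ that act on $\Fb$ as an integral power
of the geometric Frobenius. We write $n(\sigma)$ for the exponent, and $W_K^+$ for the set where $n(\sigma)\ge 0$.
The letter $\ell$ stands for a prime different from $p$.

Let $\X$ be a quasi-compact separated rigid space over $K$ and $\sigma\in W_K^+$.
Mieda \cite{Mi} proved that $\sum_i(-1)^i\Tr(\sigma;H^i_c(\X_C,\Q_\ell))$ is an integer independent of $\ell$,
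provided that $\X$ is smooth or $K$ has characteristic $0$. He also treated ordinary cohomology for smooth $\X$.
Our first result is that no such hypothesis is needed.

\begin{mainthm}[Corollary \ref{cor:constant}]\label{A}
Let $\X$ be a quasi-compact quasi-separated rigid space over $K$ and $\sigma\in W_K^+$. Then
\[
 \sum_i(-1)^i\Tr\bigl(\sigma;H^i(\X_C,\Q_\ell)\bigr)
\]
is an integer independent of $\ell$. If $\X$ is separated, the same holds with $H^i_c$ in place of $H^i$.
\end{mainthm}

The constant sheaves can be replaced by any compatible system. Here a family of virtual representations of $W_K$,
over various fields $\overline{\Q}_\ell$, is called compatible if its members have the same character.
A family of sheaves is called compatible if its stalks at every classical point are.
A sheaf is called constructible if it comes, locally on affinoids $\Spa A$, from a constructible sheaf on $\Spec A$.
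This includes every lisse $\Z_\ell$-sheaf, whether or not it is of geometric origin.
See \S\ref{sec:sheaves} for the precise definitions.

\begin{mainthm}[Theorem \ref{thm:compatible}]\label{B}
Let $\X$ be as in Theorem \ref{A}, and let $(\cF_k)$ be a compatible system of constructible $\ell_k$-adic sheaves on $\X$.
Then the virtual representations $\sum_i(-1)^i[H^i(\X_C,\cF_k)]$ of $W_K$ are compatible.
If $\X$ is separated, so are the $\sum_i(-1)^i[H^i_c(\X_C,\cF_k)]$.
\end{mainthm}

We deduce Theorem \ref{B} from a counterpart of Grothendieck's trace formula.
Let $K_\sigma\subset\Kb$ be the field fixed by $\sigma$, so that $\X(K_\sigma)$ is the set of fixed points of $\sigma$
in $\X(\Kb)$. This set is usually infinite, but a finite weighted subset computes the trace.

\begin{mainthm}[Theorem \ref{thm:trace}]\label{C}
Let $\X$ be a quasi-compact separated rigid space over $K$, and let $\sigma\in W_K$ satisfy $n(\sigma)>0$.
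For $k=1,\dots,N$ let $\cF_k$ be any constructible $\ell_k$-adic sheaf on $\X$.
There are a finite set $\Sigma\subset\X(K_\sigma)$ and rational numbers $r_x$, $x\in\Sigma$, such that for all $k$
\[
 \sum_i(-1)^i\Tr\bigl(\sigma;H^i_c(\X_C,\cF_k)\bigr)=\sum_{x\in\Sigma}r_x\Tr(\sigma;\cF_{k,x}).
\]
For ordinary cohomology the same statement holds when $n(\sigma)<0$.
\end{mainthm}

The closest earlier work beyond \cite{Mi} is that of Wu \cite{Wu}. He proves Theorem \ref{A} for ordinary cohomology
when $K$ has characteristic $0$. In every characteristic, he proves that the eigenvalues of Frobenius lifts on
$H^i_c(\X_C,\Q_\ell)$ are integral Weil numbers, and he bounds their slopes.
Weights and monodromy over $p$-adic fields were studied by Hansen and Zavyalov \cite{HZ}.
So the new case of Theorem \ref{A} is that of singular spaces in characteristic $p$.
To our knowledge Theorems \ref{B} and \ref{C} are new even for smooth spaces over $\Q_p$.
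For schemes over $K$, the analogue of Theorem \ref{A} goes back to Ochiai \cite{Oc}, and that of Theorem \ref{B} is due to
Zheng \cite{Zh2}, following Gabber's theorem over finite fields \cite{Fu}.
The theories of motives in \cite{Ay} and \cite{Sc2} offer another approach to $\ell$-independence for coefficients of
geometric origin. We do not use them.
Formulas in the spirit of Theorem \ref{C}, for constant coefficients and residue characteristic $0$ or tame monodromy,
are found in \cite{NS} and \cite{HL}.

All our $\ell$-independence results concern alternating sums. Theorem \ref{B} is false degree by degree.
We do not prove Theorem \ref{A} degree by degree; that would imply the $\ell$-independence of Betti numbers
of varieties over finite fields, which is open (Remark \ref{rem:degree}).

The paper is arranged as follows. Definitions are collected in \S\ref{sec:sheaves}.
In \S\ref{sec:tubes} we show that the cohomology of $\{a\le|g|\le b\}$ does not depend on $a$ and $b$ once they are small.
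This replaces Huber's theorems on tubular neighborhoods \cite{Hu2,Hu3}, whose characteristic $0$ hypothesis is the reason
for the one in \cite{Mi}. For algebraic spaces and functions, results of this kind in every characteristic are
in \cite{Hu5} and \cite{It}. Our proof uses Gabber's local uniformization together with cohomological descent,
as Berkovich did for his finiteness theorem \cite{Be}.
In \S\ref{sec:semistable} we prove Theorem \ref{C}, with explicit coefficients, for semistable models.
In \S\ref{sec:alteration} we relate a smooth affinoid to semistable models by a Galois alteration and the twisting
technique of Deligne and Lusztig \cite{DL}; this combination is taken from \cite{Zh2}.
The main results are proved in \S\ref{sec:main}, together with consequences for nearby cycles and duality.

\bigbreak
\noindent\textbf{Notation}\ \,
A rigid space is an adic space locally of finite type over $K$, a finite extension of $K$, or $C$.
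We abbreviate ``quasi-compact and quasi-separated'' to qcqs.
Rigid spaces are written in sans serif and schemes in italics. We let $\pi$ be a uniformizer of $K$.
For an $\cO_K$-scheme $X$ of finite type, $X^{\rig}$ is the generic fiber of its $\pi$-adic completion.
Finite extensions $K'$ of $K$ are taken inside $\Kb$ unless stated otherwise. Thus $W_{K'}\subset W_K$, with equality
if $K'/K$ is purely inseparable.
The pull-back of a sheaf is denoted by the same letter as the sheaf.
The symbol $H_?$ means either $H$ or $H_c$, and in the second case the space is assumed to be separated.

\section{Constructible sheaves and compatible systems}\label{sec:sheaves}
\subsection{Constructible sheaves}

\begin{para}
Let $m$ be prime to $p$. An \'etale sheaf of $\Z/m$-modules on a rigid space $\X$ is \emph{constructible}
if $\X$ is covered by affinoids $\Spa A$ on each of which it is the pull-back of a constructible sheaf on $\Spec A$.
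This is not the notion of \cite[\S 2.7]{Hu1}. In characteristic $0$ it agrees with Zariski-constructibility \cite{Ha,BH}.

Let $\cO\subset\overline{\Q}_\ell$ be the ring of integers of a finite extension of $\Q_\ell$, with maximal ideal $\lambda$.
An \emph{$\ell$-adic sheaf} $\cF$ is a projective system of flat $\cO/\lambda^n$-modules $\cF/\lambda^n$,
each of which is the reduction of the next.
It is \emph{constructible} if $\X$ is covered by affinoids $\Spa A$ on each of which it is the pull-back of such a system
of constructible sheaves on $\Spec A$. It is \emph{lisse} if the $\cF/\lambda^n$ are locally constant with finite stalks.
Lisse sheaves are constructible, because $\Spa A$ and $\Spec A$ have the same finite \'etale covers.
By flatness, $\cF/\lambda^n$ is a successive extension of copies of $\cF/\lambda$.
In particular $\cF$ is lisse wherever $\cF/\lambda$ is locally constant with finite stalks.
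\end{para}

\begin{para}
For $\X$ qcqs over $K$ and $\cF$ constructible, we put
\[
 H^i_?(\X_C,\cF)=\Bigl(\varprojlim_n H^i_?(\X_C,\cF/\lambda^n)\Bigr)\otimes_\cO\overline{\Q}_\ell .
\]
The groups in the limit vanish for $i>2\dim\X$ \cite[2.8.3, 5.5.8]{Hu1}. They are finite; see \cite{Be} or
Corollary \ref{cor:devissage} below. As usual, it follows that $H^i_?(\X_C,\cF)$ is a finite-dimensional continuous
Galois representation, and that long exact sequences pass to the limit.
For the constant sheaf we recover the groups of \cite{Mi}, up to extension of scalars \cite[Theorem 3.1]{Hu4}.
We write $H^*_?(\X_C,\cF)$ for the virtual representation $\sum_i(-1)^i[H^i_?(\X_C,\cF)]$.
\end{para}

\subsection{Compatible systems}

\begin{para}\label{def:compatible}
Fix a field $E$ of characteristic $0$ and a family of embeddings $\iota_k\colon E\to\overline{\Q}_{\ell_k}$, with $\ell_k\ne p$.
Let $V_k$ be a virtual finite-dimensional representation of $W_K$ over $\overline{\Q}_{\ell_k}$.
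The family $(V_k)$ is \emph{compatible at $\sigma$} if there is $a\in E$ with $\Tr(\sigma;V_k)=\iota_k(a)$ for all $k$.
It is \emph{compatible} if this holds for all $\sigma\in W_K$. This can be tested on two indices at a time.
A family $(\cF_k)$ of constructible $\ell_k$-adic sheaves on $\X$ is a \emph{compatible system} if, for every finite
extension $K'/K$ and every $x\in\X(K')$, the geometric stalks $\cF_{k,x}$ are compatible representations of $W_{K'}$.

A continuous $\ell$-adic Galois representation of $K$ is \emph{integral} if all eigenvalues of all $\sigma\in W_K^+$
are algebraic integers. It is enough to consider $n(\sigma)>0$, since inertia acts quasi-unipotently.
Integrality can be tested over any finite extension of $K$.
A sheaf is \emph{integral} if its stalks at all classical points are.
\end{para}

The following lemma is standard; compare \cite[\S 1]{Zh2}.

\begin{lem}\label{lem:recurrence}
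If $(V_k)$ is compatible at all $\sigma$ with $n(\sigma)>0$, or at all $\sigma$ with $n(\sigma)<0$, then it is compatible.
\end{lem}

\begin{proof}
Take $\sigma\in W_K$, and $\varphi\in W_K$ with $n(\varphi)=1$ or $-1$ according to the case.
Put $a_{k,m}=\Tr(\sigma\varphi^m;V_k)$ for $m\in\Z$. We let polynomials act on sequences through the shift.
By the Cayley--Hamilton theorem, $(a_{k,m})_m$ is killed by a polynomial $P_k$ with $P_k(0)\neq0$.
For $m>|n(\sigma)|$ we have $a_{k,m}=\iota_k(a_m)$ with $a_m\in E$.
The minimal polynomial of a sequence is unchanged by field extension. Hence $(a_m)_{m>|n(\sigma)|}$ has a minimal polynomial
$P\in E[T]$, and $\iota_k(P)$ divides $P_k$. So $P(0)\ne0$, and $(a_m)$ extends to a sequence in $E$, indexed by $\Z$
and killed by $P$. The sequence $a_{k,m}-\iota_k(a_m)$ is killed by $P_k$ and vanishes for large $m$.
It therefore vanishes at $m=0$.
\end{proof}

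\section{Cohomology of tubular neighborhoods}\label{sec:tubes}
\subsection{Statement}

\begin{para}
Until \S\ref{subsec:devissage} we work over $C$, and all radii lie in $|C^\times|$. Put $\Lambda=\Z/m$, with $m$ prime to $p$.
Let $\X$ be a qcqs rigid space and $g\in\cO(\X)$. An \emph{interval} is a set $I=[a,b]$ with $0<a\le b$.
We consider the quasi-compact open subspaces
\[
 \X_I=\{a\le|g|\le b\},\qquad \X_{\ge a}=\{|g|\ge a\},\qquad \X_{\le a}=\{|g|\le a\}.
\]
\end{para}

\begin{thm}\label{thm:tube}
Let $\cF$ be a constructible sheaf of $\Lambda$-modules on $\X$. There is $\varepsilon>0$ such that
\[
 R\Gamma(\X_I,\cF)\longrightarrow R\Gamma(\X_J,\cF)
\]
is an isomorphism for all intervals $J\subset I\subset(0,\varepsilon]$.
For $\cF=\Lambda$, one can choose $\varepsilon$ independently of $m$.
\end{thm}

\begin{para}\label{para:MV}
Suppose that the conclusion holds for $(\X,g,\cF)$, and let $a\le a'\le\varepsilon$.
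We have $\X_{\ge a}=\X_{\ge a'}\cup\X_{[a,a']}$ with intersection $\X_{[a',a']}$, and
$\X_{\le a'}=\X_{\le a}\cup\X_{[a,a']}$ with intersection $\X_{[a,a]}$. The Mayer--Vietoris sequences give
\begin{equation}\label{eq:MV}
 R\Gamma(\X_{\ge a},\cF)\xrightarrow{\sim}R\Gamma(\X_{\ge a'},\cF),\qquad
 R\Gamma(\X_{\le a'},\cF)\xrightarrow{\sim}R\Gamma(\X_{\le a},\cF).
\end{equation}
\end{para}

\subsection{Monomial case}

\begin{para}
We call a pair $(\Y,g)$ \emph{monomial} if $\Y$ is an affinoid with an \'etale map $(t_1,\dots,t_d)\colon\Y\to\A^d$, and
$g=ut_1^{e_1}\cdots t_r^{e_r}$ with $u$ a unit, $0\le r\le d$ and $e_j\ge1$.
Put $\Y_j=\{t_j=0\}$, and let $\B(\delta)$ be the closed disc of radius $\delta$ with coordinate $t_j$.
We need the following form of Kiehl's tubular neighborhood theorem \cite{Ki1}.
\end{para}

\begin{lem}\label{lem:kiehl}
For small $\delta$ there is an isomorphism over $\A^d$ between $\{|t_j|\le\delta\}\subset\Y$ and $\Y_j\times\B(\delta)$,
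which is the identity on $\Y_j$.
\end{lem}

\begin{proof}
Put $\Y'=\Y_j\times\B(1)$, which is \'etale over $\A^d$. The zero locus of $t_j$ in $\Y\times_{\A^d}\Y'$ is
$\Y_j\times_{\A^{d-1}}\Y_j$, in which the diagonal is open. Choose a quasi-compact open $\W\subset\Y\times_{\A^d}\Y'$
that meets this zero locus exactly in the diagonal. Then $\W\to\Y$ is \'etale, and is an isomorphism over $\{t_j=0\}$.
The complement of its image, and the complement of the diagonal in $\W\times_\Y\W$, are closed, hence quasi-compact.
As $t_j$ has no zero on them, $|t_j|$ is bounded below on them.
So over $\{|t_j|\le\delta\}$, for small $\delta$, the map $\W\to\Y$ is a surjective \'etale monomorphism, that is, an isomorphism.
The same argument applies to $\W\to\Y'$.
\end{proof}

\begin{prop}\label{prop:monomial}
Theorem \ref{thm:tube} holds for a monomial pair $(\Y,g)$ and $\cF=\Lambda$.
\end{prop}

\begin{proof}
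We use induction on $r$. None of the radii chosen will depend on $m$.
If $r=0$, then $g$ is a unit and $\Y_{\le\varepsilon}$ is empty for small $\varepsilon$.

Let $r\ge1$. Choose $\delta$ such that $\V_j=\{|t_j|\le\delta\}$ is identified with $\Y_j\times\B(\delta)$ for all $j\le r$.
The function $u/(u|_{\Y_j})-1$ on $\V_j$ is divisible by $t_j$. After shrinking $\delta$ we therefore have
\[
 |g|=|h_j|\,|t_j|^{e_j}\ \text{ on }\V_j,\qquad\text{where } h_j=\Bigl(u\prod_{i\le r,\,i\neq j}t_i^{e_i}\Bigr)\Big|_{\Y_j}.
\]
Since $g$ is a unit on the affinoid $\{|t_j|\ge\delta\text{ for all }j\le r\}$, the $\V_j$ cover $\Y_{\le\varepsilon}$ for small $\varepsilon$.
By the \v{C}ech spectral sequence it suffices to treat each intersection $\V$ of a non-empty set of the $\V_j$.
Choose one of the indices $j$ that occur, and write $t,e,h$ for $t_j,e_j,h_j$.
The identification above respects all the coordinates, so $\V=\T\times\B(\delta)$ for a rational subset $\T\subset\Y_j$.
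The pair $(\T,h)$ is monomial with $r-1$ factors.

For $I=[a,b]$ put $\alpha=a\delta^{-e}$. The projection induces a map $\rho\colon\V_I\to\T_{\ge\alpha}=\{|h|\ge\alpha\}$.
Its fiber over a geometric point $y$ of rank one is the non-empty closed annulus
\[
 \bigl(a/|h(y)|\bigr)^{1/e}\le|t|\le\min\bigl\{\delta,\ (b/|h(y)|)^{1/e}\bigr\}.
\]
The unit section and the Kummer class of $t$ define a morphism $\Lambda\oplus\Lambda(-1)[-1]\to R\rho_*\Lambda$.
The sheaves $R^i\rho_*\Lambda$ are overconvergent, and their stalks at points of rank one are the cohomology groups of the fibers
\cite[8.2.3, 2.6.1]{Hu1}. So this morphism is an isomorphism. We obtain
\[
 R\Gamma(\V_I,\Lambda)\cong R\Gamma(\T_{\ge\alpha},\Lambda)\oplus R\Gamma(\T_{\ge\alpha},\Lambda)(-1)[-1],
\]
compatibly with restriction to smaller intervals. The induction hypothesis and \eqref{eq:MV}, applied to $(\T,h)$, finish the proof.
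\end{proof}

\subsection{General case}

\begin{para}\label{para:gabber}
We use Gabber's local uniformization theorem in the following form \cite[Exp.~VII, 1.1 and Exp.~II, 3.2.1]{ILO}.
Let $A$ be an excellent domain and $0\ne g\in A$. Then there are a proper surjection $S\to\Spec A$, a finite open cover
$(S_j)$ of $S$, and $A$-morphisms $S_j\to T_j$, where $T_j$ is a regular affine $A$-scheme of finite type in which
the zero set of $g$ is the support of a strict normal crossing divisor.
Affinoid algebras are excellent \cite{Ki2}.
\end{para}

\begin{lem}\label{lem:cover}
For $\X$ qcqs and $g\in\cO(\X)$, there is a surjective morphism $\Y\to\X$ such that $\Y$ is a finite disjoint union of affinoids
on each of which $g$ is zero or monomial.
\end{lem}

\begin{proof}
Passing to an affinoid cover and to reduced irreducible components, we may assume that $\X=\Spa A$ with $A$ a domain, and that $g\neq0$.
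Take $S$, $S_j$, $T_j$ as in \ref{para:gabber}, and form their analytifications over $\X$.
Let $T$ be one of the $T_j$. The classical points of $T^{\an}$ are the closed points of $T$, and the completed local rings agree.
So $T^{\an}$ is regular, hence smooth over $C$.

Let $z\in T$ be a closed point. Choose $t_1,\dots,t_d\in\cO(T)$ that form a regular system of parameters at $z$, such that
$g$ is a unit times a monomial in the $t_i$ on a Zariski neighborhood of $z$. The map $t\colon T^{\an}\to\A^d$ is \'etale at $z$.
So there is a closed analytic subset $\sZ_z\not\ni z$ of $T^{\an}$ outside which $t$ is \'etale and $g$ is a unit times a monomial.
The intersection of all the $\sZ_z$ is a closed analytic subset without classical points, so it is empty.
Thus $T^{\an}$ is covered by affinoids on which $g$ is monomial.

The inverse images of these affinoids in the $S_j^{\an}$ form an open cover of $S^{\an}$.
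The map $S^{\an}\to\X$ is proper and surjective, so $S^{\an}$ is quasi-compact and finitely many of them cover it.
The corresponding affinoids together surject onto $\X$.
\end{proof}

\begin{para}\label{para:descent}
Hypercovers for surjective morphisms between qcqs rigid spaces over $C$ satisfy cohomological descent; compare \cite[\S 1]{Be}.
Indeed, passing to diamonds preserves fiber products, underlying spaces and \'etale sites \cite[15.6]{Sc1}.
A quasi-compact surjection becomes a v-cover \cite[12.11]{Sc1}. Finally, \'etale cohomology agrees with v-cohomology
\cite[14.7, 14.8]{Sc1}.
\end{para}

\begin{para}\emph{Proof of Theorem \ref{thm:tube}.}
We must show that the relative cohomology groups $H^i(\X_I,\X_J;\cF)$ vanish for $J\subset I\subset(0,\varepsilon]$.
They are always zero for $i>2\dim\X+1$, so we may let $\varepsilon$ depend on $i$.
We may therefore argue with first quadrant spectral sequences, in which only finitely many terms contribute to a given degree.

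First let $\cF=\Lambda$. By Lemma \ref{lem:cover} and the construction of \cite[6.2.5]{De}, there is a hypercover $\Y_\bullet\to\X$
as in \ref{para:descent}, each term of which is a finite disjoint union of affinoids on which $g$ is zero or monomial.
Restricting it to $\X_I$ and $\X_J$ gives a spectral sequence
\[
 E_1^{s,t}=H^t\bigl((\Y_s)_I,(\Y_s)_J;\Lambda\bigr)\Longrightarrow H^{s+t}(\X_I,\X_J;\Lambda).
\]
The affinoids on which $g=0$ contribute nothing. Proposition \ref{prop:monomial} applies to the others.
This proves the theorem for $\Lambda$, with $\varepsilon$ independent of $m$.

Next let $\X=\Spa A$, and suppose that $\cF$ comes from $\Spec A$. By \cite[IX, 2.14]{SGA4}, a constructible sheaf on $\Spec A$ has a right
resolution whose terms are finite sums of sheaves $f_*M$, with $f$ finite and $M$ finite and constant.
The functor $f_*$ is exact and commutes with analytification \cite[3.7.2]{Hu1}.
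So the theorem holds for each term, by the constant case on the source of $f$. Hence it holds for $\cF$.
The \v{C}ech spectral sequence of a finite affinoid cover now gives the theorem for separated $\X$, and then for all qcqs $\X$. \qed
\end{para}

\subsection{Reduction to lisse sheaves on smooth affinoids}\label{subsec:devissage}

\begin{prop}\label{prop:cut}
Let $\X=\Spa A$ be an affinoid over $K$, and $\cF$ an $\ell$-adic sheaf that comes from a constructible one on $\Spec A$.
Let $g\in A$, $\sZ=\{g=0\}$ and $\U=\X\setminus\sZ$.
For $\varepsilon\in|K^\times|$ put $\X'=\X_{\ge\varepsilon}$ and $\X''=\X_{[\varepsilon,\varepsilon]}$.
If $\varepsilon$ is small enough, the following hold for the cohomology with coefficients in $\cF/\lambda^n$, for every $n$.
\begin{enumerate}
\item[(i)] $H^i(\U_C)\to H^i(\X'_C)$ and $H^i((\X_{\le\varepsilon})_C)\to H^i(\sZ_C)$ are isomorphisms.
\item[(ii)] There is an exact sequence
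$\cdots\to H^i(\X_C)\to H^i(\X'_C)\oplus H^i(\sZ_C)\to H^i(\X''_C)\to\cdots$.
\item[(iii)] If $\U$ is smooth and $\cF$ is lisse on $\Spec A[1/g]$, there is an exact sequence
$\cdots\to H^i_c(\X'_C)\to H^i_c(\X_C)\to H^i_c(\sZ_C)\to\cdots$.
\end{enumerate}
These sequences are Galois equivariant and compatible with change of $n$.
\end{prop}

\begin{proof}
Take $\varepsilon$ as in Theorem \ref{thm:tube} for $\cF/\lambda$. It then works for every $\cF/\lambda^n$.
We have $R\Gamma(\U_C)=R\varprojlim_{a\to 0}R\Gamma((\X_C)_{\ge a})$, and
$H^i(\sZ_C)=\varinjlim_{a\to 0}H^i((\X_C)_{\le a})$ by \cite[2.4.6]{Hu1}. So (i) follows from \eqref{eq:MV}.
Then (ii) is the Mayer--Vietoris sequence of $\X=\X'\cup\X_{\le\varepsilon}$.

For (iii), shrink $\varepsilon$ so that it also works for the extension by zero of the dual of $(\cF/\lambda)|_\U$.
By Poincar\'e duality \cite[7.5.6]{Hu1} and \eqref{eq:MV}, the map $H^i_c(\X'_C)\to H^i_c((\X_C)_{\ge a})$ is an isomorphism
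for $a\le\varepsilon$. This holds first for $n=1$, and hence for all $n$.
Since $H^i_c(\U_C)=\varinjlim_a H^i_c((\X_C)_{\ge a})$ \cite[5.4.5]{Hu1}, we get $H^i_c(\X'_C)\cong H^i_c(\U_C)$.
Now (iii) is the exact sequence of the decomposition $\X=\U\sqcup\sZ$.
\end{proof}

\begin{cor}\label{cor:devissage}
Let $\X$ be qcqs over $K$, and let $\cF_k$, $1\le k\le N$, be constructible $\ell_k$-adic sheaves on $\X$. Fix the symbol $?$.
The groups $H^i_?(\X_C,\cF_k/\lambda_k^n)$ are finite. Moreover there are a finite purely inseparable extension $K'/K$,
finitely many smooth affinoid locally closed subspaces $\X_\nu\subset\X_{K'}$ on which all $\cF_k$ are lisse, and integers $m_\nu$,
such that for every $k$:
\begin{enumerate}
\item[(i)] $H^*_?(\X_C,\cF_k)=\sum_\nu m_\nu H^*_?(\X_{\nu,C},\cF_k)$ as virtual representations of $W_K$;
\item[(ii)] each irreducible subquotient of $H^i_?(\X_C,\cF_k)$ occurs in some $H^j_?(\X_{\nu,C},\cF_k)$.
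\end{enumerate}
\end{cor}

\begin{proof}
For lisse sheaves on a smooth affinoid only the finiteness has to be checked, and it is known \cite[6.1.1, 6.2.1, 7.5.6]{Hu1}.
All the assertions propagate through long exact sequences, provided that we use the same spaces for all $k$.
We argue by induction on $\dim\X$.

By Mayer--Vietoris sequences, used first for separated spaces and then for qcqs ones, we may assume that $\X=\Spa A$
and that all $\cF_k$ come from $\Spec A$. After a finite purely inseparable extension of $K$ and passage to $\X_{\mathrm{red}}$,
the space $\X$ is geometrically reduced, and its non-smooth locus is nowhere dense \cite[\S 3.3]{Co}.
Choose $g\in A$ outside the minimal primes, such that $\{g\ne0\}$ is smooth and all $\cF_k$ are lisse on $\Spec A[1/g]$.
Apply Proposition \ref{prop:cut} with one $\varepsilon$ for all $k$.
The spaces $\X'$ and $\X''$ are smooth affinoids on which the $\cF_k$ are lisse, and $\dim\sZ<\dim\X$.
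\end{proof}

\section{A trace formula for semistable models}\label{sec:semistable}
\subsection{Stalks of nearby cycles}

\begin{para}\label{para:semistable}
Let $Y$ be a separated $\cO_K$-scheme of finite type which is \emph{semistable} of relative dimension $d$.
By this we mean that, \'etale locally, $Y$ is \'etale over $\Spec\cO_K[t_0,\dots,t_d]/(t_0\cdots t_r-\pi)$ for some $r$.
Put $\Y=Y^{\rig}$. A lisse $\ell$-adic sheaf $\cL$ on $\Y$ is \emph{small} if $\cL/\ell^2$ becomes constant
after a finite unramified extension of $K$.

Fix $\sigma\in W_K$ with $n(\sigma)=1$. The group $\Gal(\Kb/K_\sigma)$ is topologically generated by $\sigma$, so it maps
isomorphically onto $\Gal(\Fb/\F_q)=\widehat{\Z}$. Thus $\Kb/K_\sigma$ is unramified, and $|K_\sigma^\times|$ is divisible.

For $y\in Y(\F_q)$ let $B_y$ be the set of branches of $Y_{\Fb}$ at $y$. Frobenius permutes $B_y$.
If its cycles have lengths $e_1,\dots,e_s$, we put
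\[
 c_y=\frac{(1-q^{e_1})\cdots(1-q^{e_s})}{1-q}\in\Z.
\]
\end{para}

\begin{lem}\label{lem:point}
Every $y\in Y(\F_q)$ is the specialization of a point $x_y\in\Y(K_\sigma)$.
\end{lem}

\begin{proof}
Put $S=\widehat{\cO}_{Y,y}$ and $b=\#B_y$. Let $R$ be the finite \'etale $\cO_K$-algebra attached to the Galois set $B_y$,
and let $\omega_1,\dots,\omega_b$ be a basis of $R$.
A branch that lies in a cycle of length $e$ is defined over the unramified extension of $S$ of degree $e$.
This ring is regular local, so the branch has an equation there.
Choosing one branch and one equation for each cycle, we get an element $t=\sum_j T_j\omega_j$ of $S\otimes_{\cO_K}R$
whose $b$ conjugates are equations of the $b$ branches. Its norm $\Nm(t)\in S$ is $\pi$ times a unit.

For a finite \'etale algebra over a complete local ring with finite residue field, the norm is surjective on units.
So we may assume $\Nm(t)=\pi$. The conjugates of $t$ are part of a regular system of parameters, hence so are the $T_j$.
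Complete the $T_j$ to a regular system of parameters $T_1,\dots,T_{d+1}$ of $S$. The map
\[
 \cO_K[[T_1,\dots,T_{d+1}]]\big/\bigl(\Nm(T_1\omega_1+\dots+T_b\omega_b)-\pi\bigr)\longrightarrow S
\]
is a surjection between regular local rings of dimension $d+1$, so it is an isomorphism.

Choose $\varpi\in K_\sigma$ with $|\varpi|^b=|\pi|$, and put $K_1=K(\varpi)$. Choose a unit $v\in\cO_{K_1}\otimes_{\cO_K}R$ of norm $\pi/\varpi^b$.
Sending $t$ to $\varpi v$, and $T_j$ to $0$ for $j>b$, defines a local $\cO_K$-homomorphism $S\to\cO_{K_1}$. This is the required point.
\end{proof}

\begin{para}
Let $R\Psi$ be the derived direct image from the \'etale site of $\Y_C$ to that of $Y_{\Fb}$.
It preserves constructibility \cite{Be}. Through the action of $\Gal(\Kb/K_\sigma)=\Gal(\Fb/\F_q)$, we regard
$R\Psi\cL=(R\Psi(\cL/\lambda^n))_n$ as a constructible $\ell$-adic complex on $Y_{\F_q}$.
\end{para}

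\begin{prop}\label{prop:stalk}
Let $\cL$ be small, $y\in Y(\F_q)$, and $x=x_y$. Then
\[
 \sum_j(-1)^j\Tr\bigl(\sigma;(R^j\Psi\cL)_y\bigr)=c_y\Tr(\sigma;\cL_x).
\]
Each eigenvalue of $\sigma$ on $(R^j\Psi\cL)_y$ is the product of $q^j$, a root of unity, and an eigenvalue of $\sigma$ on $\cL_x$.
\end{prop}

\begin{proof}
Let $A$ be the $\pi$-adic completion of the coordinate ring of an affine neighborhood of $y$.
Over this neighborhood, $\cL$ comes from a lisse sheaf on $\Spec A[1/\pi]$.
Let $S$ be the henselization of $A$ at $y$, and put $M=\Spec(S\otimes_{\cO_K}\Kb)$, with $\sigma$ acting on the second factor.
The point $x$ gives a $\Kb$-point of $M$ fixed by $\sigma$.
The comparison theorem for nearby cycles \cite[3.5.13]{Hu1}, applied to $A\otimes_{\cO_K}\cO_{K'}$ for all finite $K'/K$, gives
$(R^j\Psi\cL)_y=H^j(M,\cL)$. The same theorem, applied to $Y$, identifies $H^j(M,\Z_\ell)$ with a stalk of the algebraic nearby cycles of $Y$.
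These are known \cite{RZ}, \cite[\S 3]{Il}:
\begin{equation}\label{eq:torus}
 H^j(M,\Z_\ell)=\textstyle\bigwedge^j\bigl((\Z_\ell^{B_y}/\Z_\ell)(-1)\bigr).
\end{equation}
In particular $M$ is connected, and $\Tr(\sigma;H^*(M,\Q_\ell))=\det(1-\sigma;H^1(M,\Q_\ell))=c_y$.

We claim that $\pi_1(M,x)$ acts on $\cL_x$ through a commutative group of unipotent operators.
The strict henselization $S^{\mathrm{sh}}$ is regular, and $\pi$ defines a strict normal crossing divisor in it.
Since $\cL$ is small, $\pi_1(\Spec S^{\mathrm{sh}}[1/\pi])$ acts by operators congruent to $1$ modulo $\ell^2$.
So it acts through its maximal pro-$\ell$ quotient, which is $\Z_\ell(1)^{B_y}$ by Abhyankar's lemma \cite[XIII, 5.3]{SGA1}.
The sheaf $\cL$ is defined over $S[1/\pi]$, and a suitable power of Frobenius acts on $\Z_\ell(1)^{B_y}$ as multiplication by $q^e$, with $e>0$.
Hence each of our operators is conjugate to its $q^e$-th power, and its eigenvalues are roots of unity.
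They are congruent to $1$ modulo $\ell^2$, so they equal $1$. This proves the claim.

Filter $\cL_x$ by the submodules killed by the powers of the augmentation ideal of $\pi_1(M,x)$.
This defines a finite $\sigma$-stable filtration of $\cL|_M$ whose graded pieces are constant and torsion free.
If $G$ is the stalk at $x$ of a graded piece, the cohomology of that piece is $G\otimes H^j(M,\Z_\ell)$.
This identification is $\sigma$-equivariant because $x$ is fixed by $\sigma$. Both assertions now follow from \eqref{eq:torus}.
\end{proof}

\subsection{Global traces}

\begin{prop}\label{prop:semistable}
In the situation of \ref{para:semistable}, choose points $x_y$ as in Lemma \ref{lem:point}.
For every $\ell$ and every small $\ell$-adic sheaf $\cL$ on $\Y$,
\begin{align*}
 \Tr\bigl(\sigma;H^*_c(\Y_C,\cL)\bigr)&=\sum_{y\in Y(\F_q)}c_y\Tr(\sigma;\cL_{x_y}),\\
 \Tr\bigl(\sigma^{-1};H^*(\Y_C,\cL)\bigr)&=q^{-d}\sum_{y\in Y(\F_q)}c_y\Tr(\sigma^{-1};\cL_{x_y}).
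\end{align*}
If $\cL$ is integral, then so is each $H^i_?(\Y_C,\cL)$.
\end{prop}

\begin{proof}
We have
\begin{equation}\label{eq:nearby}
 H^i_?(\Y_C,\cL)=H^i_?(Y_{\Fb},R\Psi\cL).
\end{equation}
For ordinary cohomology this holds by the definition of $R\Psi$. For compact supports, choose a compactification of $Y$ over $\cO_K$,
and use that $R\Psi$ commutes with extension by zero from an open formal subscheme \cite[3.5.11]{Hu1}.
The first formula follows from Grothendieck's trace formula and Proposition \ref{prop:stalk}.
By Poincar\'e duality, the left side of the second formula equals $q^{-d}\Tr(\sigma;H^*_c(\Y_C,\cL^\vee))$.
So the second formula is the first one for $\cL^\vee$.

For integrality, any element of $W_K$ with positive exponent has exponent $1$ over a suitable unramified extension.
It is therefore enough to look at our $\sigma$. Apply Proposition \ref{prop:stalk} to $\sigma^e$ over the unramified extension of degree $e$,
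for all $e\ge1$. It shows that the Frobenius eigenvalues of the sheaves $R^j\Psi\cL$ at all closed points of $Y_{\F_q}$ are algebraic integers.
For a sheaf with this property, the Frobenius eigenvalues on cohomology are algebraic integers as well.
With compact supports this is Deligne's theorem \cite[XXI, 5.2.2]{SGA7}. Without supports it is the stability of integrality under direct images
proved in \cite{Zh1}, applied after extending scalars from $\F_q$ to $\F_q((t))$. We conclude by \eqref{eq:nearby}.
\end{proof}

\section{Galois alterations and twisted forms}\label{sec:alteration}
\subsection{Galois alterations}

\begin{para}\label{para:algebraize}
Let $\X$ be a non-empty connected smooth affinoid of dimension $d$ over $K$, with lisse $\ell_k$-adic sheaves $\cL_k$, $1\le k\le N$.
By Elkik's theorem \cite[Th\'eor\`eme 7]{El}, $\X=X^{\rig}$ for an affine flat $\cO_K$-scheme $X$ of finite type with smooth generic fiber.
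Choose a finite \'etale cover of $\X$ on which all $\cL_k/\ell_k^2$ are constant.
By \cite[Th\'eor\`eme 5]{El} it is defined over the generic fiber of the henselization of $X$ along $\pi=0$.
After replacing $X$ by an \'etale neighborhood of its special fiber, it comes from a finite \'etale cover of $X_K$.
Normalizing $X$ and discarding the components with empty special fiber does not change $\X$. So we may assume that $X$ is integral.
We may also enlarge the cover to a connected Galois cover $X_1\to X_K$.
\end{para}

\begin{para}\label{para:dejong}
We apply de Jong's equivariant semistable alteration theorem, with Gabber's refinement
(\cite[\S 5]{dJ}, \cite[4.4]{Vi}; see also \cite[\S 4]{Zh2}), to the normalization of $X$ in $X_1$,
viewed over the ring of integers of its field of constants. It provides:
\begin{itemize}
\item a finite extension $K'/K$, not yet embedded in $\Kb$, and an integral quasi-projective semistable $\cO_{K'}$-scheme $X'$;
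\item a finite group $\Gamma$ that acts on $K'$ over $K$, and acts faithfully and compatibly on $X'$;
\item a $\Gamma$-invariant, proper, surjective, generically finite $\cO_K$-morphism $f\colon X'\to X$ whose generic fiber factors through $X_1$,
such that the function field $K(X')^\Gamma$ is purely inseparable over $K(X)$.
\end{itemize}
Put $\X'=X'^{\rig}$. The sheaves $\cL_k/\ell_k^2$ are constant on $\X'$.
Choose a dense open $U\subset X_K$ over which $f$ is a $\Gamma$-torsor followed by a finite universal homeomorphism.
Let $j\colon\U\to\X$ and $j'\colon\U'\to\X'$ be the inverse images of $U$, and let $\sZ$ and $\sZ'$ be their complements.
Both complements have dimension less than $d$.
\end{para}

\begin{lem}\label{lem:invariants}
For $\cL=\cL_k$ we have $H^i_?(\X_C,j_!\cL)=H^i_?(\X'\times_KC,j'_!\cL)^\Gamma$.
\end{lem}

\begin{proof}
The map $f\colon\X'\to\X$ is proper, so $Rf_*=Rf_!$ and $Rf_*j'_!\cL=j_!f_*\cL$.
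Over $\U$ there are unit and trace maps between $\cL$ and $f_*\cL$, whose two composites are $\#\Gamma$ and $\sum_{\gamma\in\Gamma}\gamma$.
The claim follows on passing to cohomology with $\overline{\Q}_\ell$-coefficients.
\end{proof}

\subsection{Twisted forms}

\begin{prop}\label{prop:twist}
Keep this notation, and let $\sigma\in W_K$ with $n(\sigma)>0$. There is a finite family of triples $(K_\nu,Y_\nu,f_\nu)$ as follows.
The field $K_\nu\subset K_\sigma$ is finite over $K$, and $\sigma$ has exponent $1$ in $W_{K_\nu}$.
The scheme $Y_\nu$ is semistable of relative dimension $d$ over $\cO_{K_\nu}$, and $f_\nu\colon Y_\nu\to X$ is an $\cO_K$-morphism.
All $\cL_k$ are small on $\Y_\nu=Y_\nu^{\rig}$, and the inverse image $\sZ_\nu\subset\Y_\nu$ of $\sZ$ has dimension less than $d$.
Finally, for $\theta\in\{\sigma,\sigma^{-1}\}$ and every $k$,
\begin{align*}
 \Tr\bigl(\theta;H^*_?(\X_C,\cL_k)\bigr)={}&\Tr\bigl(\theta;H^*_?(\sZ_C,\cL_k)\bigr)\\
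 &+\frac1{\#\Gamma}\sum_\nu\Bigl(\Tr\bigl(\theta;H^*_?(\Y_{\nu,C},\cL_k)\bigr)-\Tr\bigl(\theta;H^*_?(\sZ_{\nu,C},\cL_k)\bigr)\Bigr),
\end{align*}
where $\Y_\nu$ and $\sZ_\nu$ are regarded as spaces over $K_\nu$.
\end{prop}

\begin{proof}
We let $\Gamma$ and $\sigma$ act on structure sheaves on the left. By Lemma \ref{lem:invariants},
\begin{equation}\label{eq:average}
 \Tr\bigl(\sigma^{\pm1};H^*_?(\X_C,j_!\cL_k)\bigr)
 =\frac1{\#\Gamma}\sum_{\gamma\in\Gamma}\Tr\bigl((\gamma\otimes\sigma)^{\pm1};H^*_?(\X'\times_KC,j'_!\cL_k)\bigr).
\end{equation}
Up to nilpotents, $\X'\times_KC$ is the disjoint union of the spaces $\X'_\tau=\X'\times_{K',\tau}C$, where $\tau$ runs over the
$K$-embeddings $K'\to\Kb$. The automorphism $\gamma\otimes\sigma$ permutes them, and it preserves $\X'_\tau$ exactly when
$\tau\gamma=\sigma\tau$. Only these $\tau$ contribute to the trace.
Our index set will be the set of pairs $\nu=(\gamma,\tau)$ with $\tau\gamma=\sigma\tau$.

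Fix such a pair and identify $K'$ with $\tau(K')$, so that $\sigma$ acts on $K'$ as $\gamma$ does.
Put $n=n(\sigma)$ and $h=\#\Gamma$. Since $\sigma^h$ fixes $K'$, the residue field of $K'$ is contained in $\F_{q^{nh}}$.
Let $K''$ be the unramified extension of $K'$ with residue field $\F_{q^{nh}}$.
Then $\sigma$ preserves $K''$, the power $\sigma^h$ is trivial on $K''$, and $\sigma$ has order exactly $h$ on its residue field.
Hence $K''$ is unramified of degree $h$ over $K_\nu=K''\cap K_\sigma$, with Galois group generated by $\sigma$.
The residue field of $K_\nu$ is $\F_{q^n}$, so $\sigma$ has exponent $1$ in $W_{K_\nu}$.

The automorphism $\gamma\otimes\sigma$ of $X''=X'\otimes_{\cO_{K'}}\cO_{K''}$ is $\sigma$-semilinear, and its $h$-th power is the identity.
It is thus a descent datum for the \'etale Galois extension $\cO_{K''}/\cO_{K_\nu}$. The datum is effective because $X''$ is quasi-projective.
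Let $Y_\nu$ be the resulting $\cO_{K_\nu}$-scheme. It is semistable, as this property is \'etale local.
The map $X''\to X$ is invariant, so it descends to a map $f_\nu\colon Y_\nu\to X$.
The $\cL_k$ are small on $\Y_\nu$, because $\cL_k/\ell_k^2$ becomes constant over $K''$.

By construction $\Y_{\nu,C}=\X'_\tau$ as spaces over $\X_C$, and $\sigma$ on the left corresponds to $\gamma\otimes\sigma$ on the right.
In particular $\dim\sZ_\nu=\dim\sZ'<d$. All the sheaves are pulled back from $\X$, so the two actions on cohomology agree.
The contribution of $\nu$ to the sum in \eqref{eq:average} is therefore the trace of $\sigma^{\pm1}$ on
$H^*_?(\Y_{\nu,C},\cL_k)-H^*_?(\sZ_{\nu,C},\cL_k)$. Adding the trace on $H^*_?(\sZ_C,\cL_k)$ gives the formula.
\end{proof}

\section{$\boldsymbol{\ell}$-independence with coefficients}\label{sec:main}
\subsection{The trace formula}

\begin{thm}\label{thm:trace}
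Let $\X$ be a qcqs rigid space over $K$, with constructible $\ell_k$-adic sheaves $\cF_k$, $1\le k\le N$.
Let $\sigma\in W_K$ with $n(\sigma)>0$. Put $\theta=\sigma$ if $H_?=H_c$, and $\theta=\sigma^{-1}$ if $H_?=H$.
Then there are a finite set $\Sigma\subset\X(K_\sigma)$ and $r_x\in\Q$ such that
\[
 \Tr\bigl(\theta;H^*_?(\X_C,\cF_k)\bigr)=\sum_{x\in\Sigma}r_x\Tr(\theta;\cF_{k,x})\qquad(1\le k\le N).
\]
\end{thm}

\begin{proof}
The $N$-tuples that have the form of the right side make up a $\Q$-vector space $P(\X)\subset\prod_k\overline{\Q}_{\ell_k}$.
Let $K_1\subset K_\sigma$ be finite over $K$, and let $\Y\to\X_{K_1}$ be a morphism.
Then $\Y(K_\sigma)$ maps to $\X(K_\sigma)$, so the space $P(\Y)$ formed with the pulled back sheaves is contained in $P(\X)$.

We use induction on $d=\dim\X$, for all local fields at once. The empty space starts the induction.
Purely inseparable extensions of $K$ lie in $K_\sigma$. By Corollary \ref{cor:devissage}(i) we may therefore assume that $\X$ is a
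connected smooth affinoid and that the $\cF_k$ are lisse. Consider the formula of Proposition \ref{prop:twist}.
The terms for $\sZ$ and the $\sZ_\nu$ lie in $P(\X)$ by induction.
The terms for the $\Y_\nu$ lie in $P(\X)$ by Proposition \ref{prop:semistable}, in which $c_y$ and $x_y$ do not depend on the sheaf.
\end{proof}

\subsection{Compatibility and integrality}

\begin{thm}\label{thm:compatible}
Let $\X$ be a qcqs rigid space over $K$.
\begin{enumerate}
\item[(i)] If $(\cF_k)$ is a compatible system on $\X$, then the virtual representations $H^*_?(\X_C,\cF_k)$ of $W_K$ are compatible.
\item[(ii)] If $\cF$ is an integral constructible $\ell$-adic sheaf on $\X$, then every $H^i_?(\X_C,\cF)$ is integral.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We may assume that the family is finite. Let $\theta$, $\Sigma$ and $r_x$ be as in Theorem \ref{thm:trace}.
Each $x\in\Sigma$ is defined over a finite extension $K'\subset K_\sigma$ of $K$, and $\theta\in W_{K'}$.
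So $\Tr(\theta;\cF_{k,x})=\iota_k(a_x)$ for some $a_x\in E$ and all $k$. The global trace of $\theta$ is then $\iota_k(\sum_xr_xa_x)$.
This proves compatibility at all elements of positive exponent if $H_?=H_c$, and at all elements of negative exponent if $H_?=H$.
Lemma \ref{lem:recurrence} gives the rest.

(ii) We use induction on $\dim\X$, again for all local fields. By Corollary \ref{cor:devissage}(ii) we may assume that $\X$ is a connected
smooth affinoid and that $\cF$ is lisse. Take $\X'$, $\sZ$ and $\sZ'$ as in \ref{para:dejong}.
Over $K'$, the cohomology of $\X'$ is integral by Proposition \ref{prop:semistable}, and that of $\sZ'$ is integral by induction.
So the cohomology of $j'_!\cF$ over $K'$ is integral, and so is the induced representation $H^i_?(\X'\times_KC,j'_!\cF)$.
By Lemma \ref{lem:invariants}, $H^i_?(\X_C,j_!\cF)$ is integral. The induction hypothesis for $\sZ$ completes the proof.
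\end{proof}

\begin{cor}\label{cor:constant}
For $\X$ qcqs over $K$ and $\sigma\in W_K^+$, the number $\Tr(\sigma;H^*_?(\X_C,\Q_\ell))$ is an integer independent of $\ell\neq p$.
\end{cor}

\begin{proof}
The constant sheaves are integral, and they form a compatible system with $E=\Q$.
So the number is rational, independent of $\ell$, and an algebraic integer.
\end{proof}

\subsection{Complements}

\begin{cor}\label{cor:operations}
Let $(\cF_k)$ be a compatible system on a qcqs rigid space $\X$ over $K$.
Each of the following families of virtual representations of $W_K$ is compatible:
\begin{enumerate}
\item[(i)] the stalks $(Rf_!\cF_k)_y$, for a separated quasi-compact morphism $f\colon\X\to\Y$ and $y\in\Y(K)$;
\item[(ii)] the cohomology with supports $H^*_x(\X_C,\cF_k)$, for $x\in\X(K)$;
\item[(iii)] the stalks $(R\Psi\cF_k)_y$, for a formal model $\mathcal{X}$ of $\X$ and $y\in\mathcal{X}(\F_q)$.
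\end{enumerate}
\end{cor}

\begin{proof}
We may assume that the family is finite.

(i) By base change \cite[5.4.6]{Hu1}, the stalk is the compactly supported cohomology of the fiber. Apply Theorem \ref{thm:compatible} to the fiber.

(ii) By excision we may assume that $\X=\Spa A$ and that the $\cF_k$ come from $\Spec A$.
It suffices to treat the cohomology of $\X\setminus\{x\}$. By the \v{C}ech spectral sequence, it then suffices to treat open sets $\{g\neq0\}$.
By Proposition \ref{prop:cut}(i), such a set has the same cohomology as the affinoid $\X_{\ge\varepsilon}$, with one $\varepsilon$ for all $k$.

(iii) We may assume that $\mathcal{X}$ is a closed formal subscheme of a formal affine space.
The proof of \eqref{eq:nearby} works for any constructible sheaf, in particular for the direct image of $\cF_k$ on the unit polydisc.
Hence \eqref{eq:nearby} holds for $\mathcal{X}$, and likewise for $\mathcal{X}\setminus\{y\}$.
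The stalk at $y$ is thus the difference of the virtual representations $H^*_c$ of the generic fibers of these two formal schemes.
\end{proof}

\begin{rem}
In characteristic $0$, Bhatt and Hansen \cite{BH} have constructed the six operations on Zariski-constructible complexes.
Parts (i) and (ii), over all finite extensions of $K$, are the stalkwise statements that proper direct images and Verdier duals
of compatible systems are compatible. Part (iii) extends the theorem on stalks of nearby cycles in \cite{Mi},
which concerns the constant sheaf on an $\cO_K$-scheme with smooth generic fiber.
\end{rem}

\begin{rem}\label{rem:degree}
Theorem \ref{thm:compatible}(i) fails for individual cohomology groups.
Let $\X=\mathbb{G}_m/\pi^{\Z}$ be a Tate curve, and let $\cL$ be the sheaf of rank one and order two given by the cover
$\mathbb{G}_m/\pi^{2\Z}\to\X$. Every point of $\X(K')$ lifts to $K'^\times$, so the Weil groups act trivially on all stalks of $\cL$.
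Thus $\cL$ and the constant sheaf form a compatible system. But $H^0(\X_C,\cL)=0$.

For constant coefficients one expects each $H^i_c(\X_C,\Q_\ell)$ to have a character independent of $\ell$, and we do not prove this.
Take $K=\F_q((t))$ and $\X=(V\otimes_{\F_q}\cO_K)^{\rig}$, for a separated $\F_q$-scheme $V$ of finite type.
Then $H^i_c(\X_C,\Q_\ell)=H^i_c(V_{\Fb},\Q_\ell)$. So the expected statement contains the $\ell$-independence of the Betti numbers of all such $V$.
By \cite{vD}, the latter, for all $q$, is equivalent to the $\ell$-independence of homological equivalence of cycles over $\overline{\F}_p$.
\end{rem}

\end{document}
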